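\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFL}{\mathsf{ZFL}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\Ord}{\mathit{Ord}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\par\medskip}

\title{Least witnesses and collapsing functions:\\
Zermelo-Fraenkel set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arai bounded the countable witnesses of theorems of $\ZF+(V=L)$ by collapsing
functions, using cut-elimination for infinitary derivations.
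We obtain his theorem directly from the definition of these functions.
The resulting bound depends only on the formula, and not on its proof.
\end{abstract}

\section{Introduction}

Ordinal analysis bounds the witnesses of provable existential statements by
values of collapsing functions. For theories of recursively large ordinals a
standard tool is the method of operator controlled derivations of
W.~Buchholz~\cite{Buchholz92}. T.~Arai carried the method over to $\ZF$ in
\cite{AraiZF}, and to a large cardinal in \cite{AraiK}.
His collapsing functions $\Psi_{\kappa,n}$ are built from Skolem hulls which are
closed under $\Sigma_n$-definability in $L$, cf.\ Definition~\ref{df:Psi} below.

Write $\ZFL$ for $\ZF+(V=L)$. Let $I$ be a symbol for the order type of the class
of ordinals, and put $\omega_0(I+1)=I+1$ and
$\omega_{m+1}(I+1)=\omega^{\omega_m(I+1)}$.
The main result of \cite{AraiZF} is as follows.

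\begin{theorem}[Arai]\label{th:main}
The following is provable in the arithmetic $I\Sigma^0_1$.
Let $\varphi(x)$ be any first-order formula of set theory with no free variable
other than $x$. If
\[
\ZFL\vdash\exists x\in L_{\omega_1}\,\varphi(x),
\]
then there is an integer $n\geq 2$ such that
\[
\ZFL\vdash\exists x\in L_{\Psi_{\omega_1,n}\omega_n(I+1)}\,\varphi(x).
\]
\end{theorem}

Arai's proof first reformulates $\ZFL$ through a characterization of regular
cardinals by $\Sigma_1$-hulls. It then embeds the given proof in an infinitary
calculus, eliminates cuts and collapses the derivation. Finally it returns to
$\ZFL$ by a conservation theorem for an intuitionistic fixed point theory.
The later account in \cite[section 1]{AraiCE} describes the same route, and we
know of no earlier proof which avoids it.

We show that none of these steps is needed for Theorem~\ref{th:main}.
The theorem follows by modus ponens from the next one.

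\begin{theorem}\label{th:local}
Let $1\leq k<n$, and let $\varphi(x)$ be a $\Sigma_k$-formula with no free
variable other than $x$. Then $\ZFL$ proves that for every
$\alpha<\omega_{n+1}(I+1)$ the ordinal $\Psi_{\omega_1,n}\alpha$ exists and is
countable, and that
\[
\exists x\in L_{\omega_1}\,\varphi(x)\ \to\
\exists x\in L_{\Psi_{\omega_1,n}\alpha}\,\varphi(x).
\]
\end{theorem}

\noindent
{\bf Remark}.
Thus $n$ is read off from $\varphi$, the argument $\omega_n(I+1)$ may be lowered
to $0$, and $\ZFL$ may be replaced in Theorem~\ref{th:main} by any of its
extensions. The description in \cite{AraiZF} of the limit of the provably
countable ordinals is recovered in Corollary~\ref{cor:limit}.
\medskip

The paper is arranged as follows. Section~\ref{sect:hulls} recalls the collapsing
functions. In section~\ref{sect:exist} we verify that their recursive definition
is legitimate in $\ZFL$, as any proof of Theorem~\ref{th:main} must, since its
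conclusion mentions them. The theorems are proved in section~\ref{sect:proof}.
No result of \cite{AraiZF} is assumed.

The idea takes only a few lines. Let $\xi$ be the least ordinal such that $L_\xi$
contains a witness for $\varphi$. Then $\xi$ is $\Sigma_{k+1}$-definable without
parameters, so it belongs to every hull closed under $\Sigma_n$-definability.
By definition $\Psi_{\omega_1,n}\alpha$ lies above all the countable ordinals in
one such hull. Hence, if $\xi$ is countable, $\xi<\Psi_{\omega_1,n}\alpha$.

The ingredients are old. Least witnesses in $L$ were used by
J.~Myhill~\cite{Myhill} to obtain models in which everything is definable,
cf.\ \cite[section 2]{HLR}. Arai himself uses least witnesses, and the fact that
they belong to his hulls, in the inference rules for $\Sigma_n$-formulae in
\cite[section 5]{AraiZF}. Our observation is that this fact can be applied once,
to the end formula, and then no derivation has to be examined.
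Lemma~\ref{lem:closed} is the familiar closure argument for collapsing functions,
cf.\ \cite{Buchholz86,AraiZF}. Proposition~\ref{prp:wf} is folklore, and
Lemma~\ref{lem:exist} adapts the textbook proof of the recursion theorem.

\section{Skolem hulls and collapsing functions}\label{sect:hulls}

From now on $n\geq 2$ is a fixed integer of the metatheory, and we argue in $\ZFL$
unless stated otherwise. Classes are definable classes, so assertions about them
are schemata.

Two standard facts are used. First, $x\in L_\xi$ is a $\Sigma_1$-relation, and
$L$ has a definable well ordering $<_L$, so that the axiom of choice holds,
cf.\ \cite{Devlin}. Second, there is a partial truth definition $\Sat_n$,
cf.\ \cite{Levy}: for each $\Sigma_n$-formula $\theta(\vec v)$,
\begin{equation}\label{eq:sat}
\ZF\vdash\Sat_n(\ulcorner\theta\urcorner,\langle\vec v\rangle)
\leftrightarrow\theta(\vec v).
\end{equation}
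The formula $\Sat_n$ and the proofs (\ref{eq:sat}) are built by primitive
recursion on $n$ and $\theta$.

\subsection{Ordinals below $\varepsilon_{I+1}$}

The class $E$ of \emph{Cantor normal forms over $I$} consists of the ordinals,
the symbol $I$, and the formal sums $\omega^{a_1}+\cdots+\omega^{a_m}+\xi$, where
$m\geq1$, $a_1\geq\cdots\geq a_m\geq I$ are in $E$ and $\xi$ is an ordinal.
We identify $\omega^I+0$ with $I$. The linear order $<$ and the operations $a+b$
and $\omega^a$ are given by the usual rules for normal forms, with $I$ treated as
an epsilon number above all ordinals. Thus if $\tau$ is an epsilon number above
the finitely many ordinals occurring in $a$ and $b$, and $a[\tau]$ denotes the
ordinal obtained by reading $I$ as $\tau$, then
\[
a<b\ \Leftrightarrow\ a[\tau]<b[\tau].
\]

\begin{proposition}\label{prp:wf}
Every nonempty class $A\subset E$ has a least element. Hence transfinite
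induction along $E$ holds for all formulae.
\end{proposition}
\bprf
Suppose not. Let $a_0$ be the $<_L$-first element of $A$, and $a_{m+1}$ the
$<_L$-first element of $A$ with $a_{m+1}<a_m$. By Replacement there is an epsilon
number $\tau$ above all ordinals occurring in the $a_m$. Then
$a_0[\tau]>a_1[\tau]>\cdots$ is an infinite descending sequence of ordinals.
\eprf

Put $W=\{a\in E: a<\omega_{n+1}(I+1)\}$. The letters $\alpha,\gamma$ range over
$W$, and $\beta,\xi,\eta$ over ordinals. Let $R$ be the class of uncountable
regular cardinals. The letters $\kappa,\lambda$ range over $R^+=R\cup\{I\}$.

\subsection{Collapsing functions}

The definitions in this subsection are those of \cite[section 4]{AraiZF}.
A member of a hull is either a set of the universe or an element $\geq I$ of $W$.
The two kinds are kept apart by tags, which we do not display.

For $j\in\{1,n\}$ and a set $X$, let $\Hull_j(X)$ be the $\Sigma_j$-Skolem hull of
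$X$ in $L$. It is a set by Replacement, since its Skolem functions are uniformly
definable from $\Sat_j$ and $<_L$. Let $F^j_X$ be its Mostowski collapse, and let
$F^j_X(I)$ denote the least ordinal not in the collapsed set.

\begin{definition}\label{df:basic}\rm
The \emph{basic operations} are the following partial functions.
\begin{enumerate}
\item
$(a,b)\mapsto a+b$ and $a\mapsto\omega^a$ on $W$, when the value is in $W$.
\item\label{df:basic.def}
For each code $i$ of a $\Sigma_n$-formula, the map which sends a tuple $\vec a$
of sets, possibly empty, to the unique set $b$ with
$\Sat_n(i,\langle b,\vec a\rangle)$, when there is exactly one such $b$.
\item
$(\kappa,\xi,d)\mapsto F^1_{\xi\cup\{\kappa\}}(d)$, when $\xi<\kappa\in R$,
$\Hull_1(\xi\cup\{\kappa\})\cap\kappa\subset\xi$,
$d\in\Hull_1(\xi\cup\{\kappa\})\cup\{I\}$, and $\omega_c<\xi$ in case
$\kappa=\omega_{c+1}$.
\item
$(\xi,d)\mapsto F^n_\xi(d)$, when $\Hull_n(\xi)\cap I\subset\xi$ and
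$d\in\Hull_n(\xi)\cup\{I\}$.
\end{enumerate}
\end{definition}

All that we use of this list is that it contains clause~\ref{df:basic.def}, and
that it is a countable family of finitary partial functions defined by a single
formula.

\begin{definition}\label{df:Psi}\rm
By simultaneous recursion on $\alpha\in W$, let $\calh_{\alpha,n}(X)$ be the
closure of $\{0,I\}\cup X$ under the basic operations and the map
$(\lambda,\gamma)\mapsto\Psi_{\lambda,n}\gamma$ restricted to $\gamma<\alpha$,
and let
\begin{equation}\label{eq:Psi}
\Psi_{\kappa,n}\alpha=\min\bigl(\{\kappa\}\cup
\{\beta<\kappa:\kappa\in\calh_{\alpha,n}(\beta)\ \&\
\calh_{\alpha,n}(\beta)\cap\kappa\subset\beta\}\bigr).
\end{equation}
\end{definition}

\section{Existence of the collapsing functions}\label{sect:exist}

An element of $W$ may have a proper class of predecessors, and recursion with
class-sized stages is not available in $\ZFL$ in general, cf.\ \cite{GH}.
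Definition~\ref{df:Psi} is nevertheless legitimate, because each value depends on
only a set of earlier values.

A \emph{table} is a partial function $f$ from $R^+\times W$ to $\Ord$, either a
set or a class. For a set $X$, let $\calh^f_\alpha(X)$ be the union of the
following $\omega$ stages. Stage $0$ is $\{0,I\}\cup X$. Stage $m+1$ adds to stage
$m$ the values of the basic operations at arguments from stage $m$, and the values
$f(\lambda,\gamma)$ for those $(\lambda,\gamma)\in\dom(f)$ with $\gamma<\alpha$
and $\lambda,\gamma$ in stage $m$.
By Replacement $\calh^f_\alpha(X)$ is a set. It is monotone in $X$, and countable
when $X$ is countable.

Let $\psi^f(\kappa,\alpha)$ be the right-hand side of (\ref{eq:Psi}) with
$\calh^f_\alpha$ in place of $\calh_{\alpha,n}$. The arguments at which
$\calh^f_\alpha(\beta)$ asks for a value of $f$ form the set
\[
Q^f_\alpha(\beta)=\{(\lambda,\gamma)\in R^+\times W:
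\lambda,\gamma\in\calh^f_\alpha(\beta)\ \&\ \gamma<\alpha\}.
\]

\begin{lemma}\label{lem:closed}
For every table $f$ and $\kappa\in\{\omega_1,I\}$ we have
$\psi^f(\kappa,\alpha)<\kappa$. In particular $\psi^f(\kappa,\alpha)$ is an
ordinal for every $\kappa\in R^+$.
\end{lemma}
\bprf
The ordinal $\omega_1$ is the unique ordinal which has no injection into $\omega$
while each of its elements has one. The first condition is $\Pi_1$, and the second
is $\Sigma_1$ by Collection. So $\omega_1$ is $\Sigma_2$-definable, and
$\omega_1\in\calh^f_\alpha(0)$ by (\ref{eq:sat}) and
clause~\ref{df:basic.def} of Definition~\ref{df:basic}.
Also $I\in\calh^f_\alpha(0)$.

Let $\beta_0=0$, and let $\beta_{m+1}$ be the least ordinal $\geq\beta_m$ which
includes $\calh^f_\alpha(\beta_m)\cap\kappa$. Put $\beta=\sup_m\beta_m$.
Then $\beta<\kappa$: for $\kappa=I$ because the hulls are sets, and for
$\kappa=\omega_1$ because hulls of countable sets are countable.
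Since all operations are finitary,
$\calh^f_\alpha(\beta)=\bigcup_m\calh^f_\alpha(\beta_m)$.
Hence $\kappa\in\calh^f_\alpha(\beta)$ and
$\calh^f_\alpha(\beta)\cap\kappa\subset\beta$.
\eprf

\begin{lemma}\label{lem:agree}
Suppose that tables $f$ and $g$ are both defined, and equal, at every pair in
$Q^f_\alpha(\beta)\cap Q^g_\alpha(\beta)$. Then
$Q^f_\alpha(\beta)=Q^g_\alpha(\beta)$, and for every $\kappa$,
\[
\psi^f(\kappa,\alpha)=\beta\ \Leftrightarrow\ \psi^g(\kappa,\alpha)=\beta.
\]
\end{lemma}
\bprf
Both claims follow once we know that $\calh^f_\alpha(\xi)=\calh^g_\alpha(\xi)$
for all $\xi\leq\beta$. We compare the stages by induction on $m$. If the $m$-th
stages are equal, then they are included in
$\calh^f_\alpha(\beta)\cap\calh^g_\alpha(\beta)$. So any pair $(\lambda,\gamma)$
from them with $\gamma<\alpha$ lies in $Q^f_\alpha(\beta)\cap Q^g_\alpha(\beta)$,
where $f$ and $g$ agree. Hence the next stages are equal.
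\eprf

\begin{lemma}\label{lem:exist}
There is a unique class function $(\kappa,\alpha)\mapsto\Psi_{\kappa,n}\alpha$ on
$R^+\times W$ which satisfies Definition~\ref{df:Psi}. It is definable without
parameters, and $\Psi_{\omega_1,n}\alpha<\omega_1$ for all $\alpha\in W$.
\end{lemma}
\bprf
Say that a table $f$ is \emph{correct at} $(\kappa,\alpha)\in\dom(f)$ if
\[
f(\kappa,\alpha)=\psi^f(\kappa,\alpha)\quad\text{and}\quad
Q^f_\alpha(f(\kappa,\alpha))\subset\dom(f).
\]
By Lemma~\ref{lem:agree}, any table extending $f$ is then correct at
$(\kappa,\alpha)$ too. An \emph{approximation} is a table which is a set and is
correct at every point of its domain.

First, two approximations $f,g$ agree at each common argument $(\kappa,\alpha)$.
We use induction on $\alpha$, cf.\ Proposition~\ref{prp:wf}. By symmetry assume
$\beta:=f(\kappa,\alpha)\leq g(\kappa,\alpha)$. Then
$Q^f_\alpha(\beta)\subset\dom(f)$ and $Q^g_\alpha(\beta)\subset\dom(g)$.
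By the induction hypothesis $f$ and $g$ agree on the intersection of these two
sets. Lemma~\ref{lem:agree} gives
$g(\kappa,\alpha)=\psi^g(\kappa,\alpha)=\beta$.

Consequently the union of any set of approximations is an approximation, and the
union $\Psi$ of all approximations is a table which is correct at every point of
its domain.

Second, $(\kappa,\alpha)\in\dom(\Psi)$ for all $\kappa$, again by induction on
$\alpha$. Let $\beta=\psi^\Psi(\kappa,\alpha)$, an ordinal by
Lemma~\ref{lem:closed}. The set $Q=Q^\Psi_\alpha(\beta)$ is included in
$\dom(\Psi)$ by the induction hypothesis. Applying Collection and taking a union,
we find an approximation $g$ with $Q\subset\dom(g)$. If
$(\kappa,\alpha)\in\dom(g)$, we are done. Otherwise extend $g$ to $f$ by putting
$f(\kappa,\alpha)=\beta$. Then $f$ is correct on $\dom(g)$. Since $f$ and $\Psi$
are defined and equal on $Q$, Lemma~\ref{lem:agree} gives
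$\psi^f(\kappa,\alpha)=\beta$ and $Q^f_\alpha(\beta)=Q\subset\dom(f)$.
So $f$ is an approximation, and $(\kappa,\alpha)\in\dom(\Psi)$.

Thus $\Psi_{\kappa,n}\alpha:=\Psi(\kappa,\alpha)$ and
$\calh_{\alpha,n}:=\calh^\Psi_\alpha$ satisfy Definition~\ref{df:Psi}, and
$\Psi_{\omega_1,n}\alpha<\omega_1$ by Lemma~\ref{lem:closed}.
Uniqueness follows by induction on $\alpha$, as the right-hand side of
(\ref{eq:Psi}) involves only values at arguments $\gamma<\alpha$.
\eprf

By uniqueness, it does not matter which formula is chosen to express
Definition~\ref{df:Psi} in Theorem~\ref{th:main}.

\section{Proof of Theorem \ref{th:main}}\label{sect:proof}

\begin{lemma}\label{lem:bound}
Let $\theta(v)$ be a $\Sigma_n$-formula with no other free variable. If a
countable ordinal $\xi$ is the unique set satisfying $\theta$, then
$\xi<\Psi_{\omega_1,n}\alpha$ for every $\alpha\in W$.
\end{lemma}
\bprf
Let $\beta=\Psi_{\omega_1,n}\alpha<\omega_1$. By (\ref{eq:sat}) and
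clause~\ref{df:basic.def} of Definition~\ref{df:basic} we have
$\xi\in\calh_{\alpha,n}(\beta)$. By (\ref{eq:Psi}) we have
$\calh_{\alpha,n}(\beta)\cap\omega_1\subset\beta$. Hence $\xi<\beta$.
\eprf

\noindent
{\bf Proof} of Theorem~\ref{th:local}.
Existence and countability are given by Lemma~\ref{lem:exist}. Put
\begin{align*}
\sigma(v)&\ :\equiv\ v\in\Ord\land\exists x\,(x\in L_v\land\varphi(x)),\\
\chi(v)&\ :\equiv\ \sigma(v)\land\forall u\,(u\in v\to\lnot\sigma(u)).
\end{align*}
Up to equivalence $\sigma$ is $\Sigma_k$ and the second conjunct of $\chi$ is
$\Pi_k$. Since $k<n$, the formula $\chi$ is equivalent to a $\Sigma_n$-formula
$\theta$.

Assume $\exists x\in L_{\omega_1}\,\varphi(x)$. As $\omega_1$ is a limit ordinal,
the least $\xi$ with $\sigma(\xi)$ is countable, and it is the unique set
satisfying $\theta$. By Lemma~\ref{lem:bound} we have
$\xi<\Psi_{\omega_1,n}\alpha$. So the witness in $L_\xi$ belongs to
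$L_{\Psi_{\omega_1,n}\alpha}$.
\eprf

\noindent
{\bf Proof} of Theorem~\ref{th:main}.
Let $p$ be a $\ZFL$-proof of $\exists x\in L_{\omega_1}\,\varphi(x)$. Bring
$\varphi$ into $\Sigma_k$-form for some $k\geq1$, and let $n=k+1$.
Theorem~\ref{th:local} with $\alpha=\omega_n(I+1)$, together with $p$, gives a
$\ZFL$-proof $p'$ of
$\exists x\in L_{\Psi_{\omega_1,n}\omega_n(I+1)}\,\varphi(x)$.

It remains to see that $I\Sigma^0_1$ suffices as the metatheory. Apart from $p$,
the proof $p'$ consists of three parts.
\begin{enumerate}
\item
Proofs that $\varphi$, $\chi$ and the definition of $\omega_1$ are equivalent to
their prenex forms.
\item
Two instances of (\ref{eq:sat}), for $\theta$ and for the definition of
$\omega_1$.
\item
One fixed derivation, which formalizes the remaining arguments of
sections~\ref{sect:hulls}--\ref{sect:proof}, and into which the numerals for $n$
and for the two G\"odel numbers, and the formulae $\Sat_n$, $\varphi$, $\theta$,
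are substituted.
\end{enumerate}
The first two parts are produced by the usual primitive recursions on formulae,
whose correctness is shown by $\Sigma^0_1$-induction. In the third, all inductions
and recursions take place inside $\ZFL$, and substitution turns instances of the
axiom schemata into instances of the same schemata. Therefore $p\mapsto(n,p')$ is
primitive recursive, and $I\Sigma^0_1$ proves that $p'$ is a proof of the required
sentence.
\eprf

Finally we identify the limit of the bounds. The Remark in
\cite[section 1]{AraiZF} concerns the case where $M$ below is the level of $L$ at
a weakly inaccessible cardinal.

\begin{cor}\label{cor:limit}
Let $M$ be a transitive set model of $\ZFL$, and let $D$ be the set of ordinals
below $\omega_1^M$ which are definable in $M$ without parameters. Then
\[
\sup_{n\geq2}\,(\Psi_{\omega_1,n}\omega_n(I+1))^M
=\sup_{n\geq2}\,(\Psi_{\omega_1,n}0)^M=\sup D.
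\]
Moreover each element of $D$ is defined in $M$ by a formula $\theta'$ such that
$\ZFL\vdash\exists!v<\omega_1\,\theta'(v)$.
\end{cor}
\bprf
By Lemma~\ref{lem:exist} every term of the first two suprema belongs to $D$.
Conversely, each $\xi\in D$ is defined by a $\Sigma_n$-formula $\theta$ for some
$n\geq2$, and by Lemma~\ref{lem:bound} it lies below the $n$-th term of each.
For the last claim let $\theta'(v)$ say that $v$ is the least countable ordinal
satisfying $\theta$, or that there is none and $v=0$.
\eprf

\noindent
{\bf Remark}.
If $\ZFL$ is consistent, no single $n$ works in Theorem~\ref{th:main} for all
formulae: take $x=\Psi_{\omega_1,n}\omega_n(I+1)$ for $\varphi(x)$.
Our argument produces no cut-free derivations. It therefore does not replace the
cut-elimination theorems of \cite{AraiZF} as results about derivations, nor the
conservation result over a weaker base theory in \cite{AraiCE}.

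\end{document}
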